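\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\p}{\partial}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\tL}{\widetilde L}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent{\bf Step~#1.} {\it #2}\medskip\par\noindent}

\title{Realizing intersection numbers of vanishing cycles\\ by Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Massuyeau, Oancea and Salamon encoded the intersection numbers of the vanishing cycles of a Lefschetz fibration in a function on the fundamental group of the punctured base. They asked whether every function satisfying the Picard--Lefschetz identities comes from a symplectic Lefschetz fibration. We prove that such a function is realized, over the given base and with the given critical values, if and only if it has finite rank. This holds in every dimension when the base has boundary, and in real dimension four when the base is closed of genus at least two. Over the torus it fails. The method also realizes symplectic representations of closed surface groups as subquotients of the homology of surface bundles, without changing the base.
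\end{abstract}

\tableofcontents

\section{Introduction}

Let $X\to\Sigma$ be a Lefschetz fibration whose regular fiber $M$ has real dimension $2n\ge2$. The monodromy around a singular fiber with vanishing cycle $L$ acts on $H_n(M)$ by the Picard--Lefschetz transformation
\[
T_L(x)=x-\varepsilon\inner{L}{x}L,\qquad \varepsilon:=(-1)^{n(n+1)/2}.
\]
Massuyeau, Oancea and Salamon~\cite{MOS} built an algebraic model of Lefschetz fibrations on this formula. Our aim is to determine which part of their model is geometric. Throughout, a Lefschetz fibration is compact and symplectic, has closed connected fibers, and has one critical point in each singular fiber.

Let $\Sigma$ be a compact connected oriented surface other than the sphere, let $Z$ be a set of $m\ge1$ interior points, and put $\Gamma:=\pi_1(\Sigma\setminus Z,z_0)$. Fix a marked distinguished configuration $c$ in the sense of~\cite{MOS}. It consists of paths from $z_0$ to the points of $Z$ that meet only at $z_0$, and it determines peripheral elements $g_1,\dots,g_m\in\Gamma$. A {\bf monodromy character} is a function $\cN=(n_{ij}):\Gamma\to\Z^{m\times m}$ such that
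\[
n_{ij}(g^{-1})=(-1)^nn_{ji}(g),\qquad
n_{ij}(gg_kh)=n_{ij}(gh)-\varepsilon\, n_{ik}(g)n_{kj}(h),
\]
and such that $n_{ii}(1)$ is $0$ for odd $n$ and $2(-1)^{n/2}$ for even $n$. A Lefschetz fibration with critical values $Z$, homological monodromy $\rho$ and oriented vanishing cycles $L_i$ has the character $n_{ij}(g)=\inner{L_i}{\rho(g)L_j}$. We call the characters obtained in this way {\bf realizable}.

Theorem~A of~\cite{MOS} extends the effect of a change of $c$ from the realizable characters to all characters, by means of a cocycle on the framed braid group. Its authors ask whether every character is realizable. Define the {\bf rank} of $\cN$ as the rank of the infinite matrix $(\cN(hg^{-1}))_{h,g\in\Gamma}$. It is invariant under the framed braid group, by~\cite[Theorem~5.5]{MOS}.

\medskip\noindent{\bf Theorem~A.}
{\it Assume one of the following.}

\smallskip\noindent{\bf (i)} {\it $\Sigma$ has nonempty boundary and $n\ge1$ is arbitrary.}

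\smallskip\noindent{\bf (ii)} {\it $\Sigma$ is closed of genus at least two and $n=1$.}

\smallskip\noindent
{\it Then a monodromy character is realizable if and only if it has finite rank.}

\medskip
Over the disc every character has rank at most $m$, so the answer to the question is positive there. The next theorem shows that it is negative over every other base, and that the bound on the genus in~(ii) is sharp.

\medskip\noindent{\bf Theorem~B.}
{\bf (i)} {\it If $\Sigma$ is not the disc and $m\ge2$, then for every $n$ there are characters of infinite rank. They are not realizable.}

\smallskip\noindent{\bf (ii)} {\it If $\Sigma$ is the torus, $n=1$ and $m=2$, there is a character of rank four that is not realizable.}

\medskip
Thus, for four-dimensional fibrations, the torus is the only base considered in~\cite{MOS} over which the finite rank criterion fails. We do not describe the realizable characters over the torus, and we do not settle the case of a closed base with $n\ge2$.

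Most of the work goes into Theorem~A\,(ii). It follows from a lifting theorem in which $Z$ may be empty.

\medskip\noindent{\bf Theorem~C.}
{\it Let $\Sigma$ be closed of genus at least two and let $m\ge0$. Let $H$ be a lattice with a nondegenerate skew form and let $\rho$ be an action of $\Gamma$ on $H$ by isometries with $\rho(g_i)=T_{L_i}$, where $L_i\in H$ and $n=1$. Assume that no nonzero vector of $H$ has a finite orbit. Then there are a Lefschetz fibration over $\Sigma$ with critical values $Z$ and irreducible fibers, and invariant subspaces $W\subset V\subset H_1(M;\Q)$ with $W\perp V$, such that $V/W$ is equivariantly isometric to $H\otimes\Q$. The vanishing cycles lie in $V$ and map to $L_1,\dots,L_m$.}

\medskip
For $m=0$ this says that every representation $\pi_1(\Sigma)\to\Sp(2g,\Z)$ without nonzero finite orbits occurs in the homology of a surface bundle over $\Sigma$ itself.

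The difficulty over a closed base is the surface relation. If one lifts the generators of $\Gamma$ to a mapping class group, the relation fails by an element of the Torelli group. The familiar remedies add singular fibers, as in~\cite{ABKP}, or handles to the base, as in~\cite{KO}. Both change $\Gamma$. We instead enlarge $H$ to a local system given by walls in the base whose labels commute wherever they meet. Such walls lift to Dehn twists in a plumbing of annuli. The remaining errors sit at finitely many points. We split them into pieces that can travel along geodesic rays to distant handles of a finite cover, where they become products of commutators. The deck group of the cover turns into a symmetry of the fiber, so the base stays the same.

We know of no earlier answer to the question of~\cite{MOS}. The algebraic side of that paper has been developed for perverse sheaves in~\cite{KSS}. Realizing a single intersection matrix by plumbing, which gives the case of the disc, is folklore. Labelled curves with commuting crossings are used by Crisp and Wiest~\cite{CW} to map surface groups to right-angled Artin groups. The use of the lantern relation to produce commutators goes back to Harer, and appears for Lefschetz fibrations in~\cite{KO}. Earlier work related to Theorem~B\,(ii) is discussed in Section~\ref{sec:ex}.

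Section~\ref{sec:rank} treats the rank and proves Theorem~B\,(i). Theorem~A\,(i) is proved in Section~\ref{sec:boundary}. Section~\ref{sec:relations} contains two relations in mapping class groups and Section~\ref{sec:walls} constructs the walls. Theorem~C is proved in Section~\ref{sec:proofC}, and Section~\ref{sec:ex} gives the example on the torus.

\section{Characters of finite rank}\label{sec:rank}

By~\cite[Lemma~2.3]{MOS}, a character $\cN$ determines a torsion free group $\HH_\cN$ with a nondegenerate $(-1)^n$-symmetric form, an isometric action $\rho$ of $\Gamma$, and vectors $L_i$ whose orbits generate $\HH_\cN$, such that
\[
\rho(g_i)=T_{L_i},\qquad n_{ij}(g)=\inner{L_i}{\rho(g)L_j}.
\]
The rank of $\cN$ is the dimension of $\HH_\cN\otimes\Q$. If $\cN$ is realizable, then $\HH_\cN$ is a subquotient of $H_n(M)$ by~\cite[Remark~2.4]{MOS}. So realizable characters have finite rank.

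Conversely, suppose that the rank is finite. Pairing with finitely many vectors that span $\HH_\cN\otimes\Q$ embeds $\HH_\cN$ in some $\Z^k$, so $\HH_\cN$ is a lattice.

\begin{definition}\label{def:carry}
A Lefschetz fibration {\bf carries} $(H,\rho,L_1,\dots,L_m)$ if there are invariant subspaces $W\subset V\subset H_n(M;\Q)$ with $W\perp V$ and an equivariant isometry $V/W\cong H\otimes\Q$ that sends the vanishing cycles to the $L_i$.
\end{definition}

A fibration that carries $\HH_\cN$ realizes $\cN$. It is enough to find $V$ and $W$ in the homology of an invariant codimension zero submanifold $M_0\subset M$, because the kernel of $H_n(M_0)\to H_n(M)$ is orthogonal to everything and $H$ is nondegenerate.

\begin{proof}[Theorem~C implies Theorem~A\,(ii)]
A vector of $\HH_\cN$ with finite orbit is fixed by a power of each transvection $T_{\rho(g)L_i}$. Hence it is orthogonal to all $\rho(g)L_i$ and vanishes. So Theorem~C applies to $H=\HH_\cN$.
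\end{proof}

\begin{proof}[Proof of Theorem~B\,(i)]
Let $\tS$ be the universal cover of $\Sigma$. The fundamental group $\Gamma_0$ of the complement of the preimage of $Z$ in $\tS$ has infinite index in $\Gamma$. Lift the configuration $c$ to $\tS$ and fill in all punctures except its $m$ endpoints. This maps $\Gamma_0$ onto the free group on $g_1,\dots,g_m$. Since $m\ge2$, that free group has a nonzero character~\cite[Example~2.5]{MOS}. Let $H_0$ be the associated module, and let $H=\bigoplus_{g\in\Gamma/\Gamma_0}gH_0$ be the induced module, with orthogonal summands.

For $g\notin\Gamma_0$ the loop $g^{-1}g_ig$ encircles a filled puncture, so $g_i$ acts trivially on $gH_0$. Hence $g_i$ acts on $H$ by $T_{L_i}$. The orbits of the $L_i$ generate $H$, so $\inner{L_i}{gL_j}$ is a character of infinite rank.
\end{proof}

\section{Bases with boundary}\label{sec:boundary}

Call a vector a {\bf root} if its square is $0$ for odd $n$ and $2(-1)^{n/2}$ for even $n$.

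\begin{lemma}\label{le:roots}
Let $H$ be a lattice with a $(-1)^n$-symmetric form, which is even if $n$ is even. There is a lattice $\Lambda\supset H$ such that every isometry of $H$ extends to a product of transformations $T_v^{\pm1}$ with roots $v\in\Lambda$.
\end{lemma}

\begin{proof}
Give $H\oplus H^*$ the unimodular form
\[
\inner{x+\xi}{y+\eta}=\inner{x}{y}+\xi(y)+(-1)^n\eta(x).
\]
An isometry of $H$ extends by its inverse transpose. For odd $n$ we are done, since $\Sp(2g,\Z)$ is generated by transvections.

For even $n$ we may change the sign of the form so that roots have square $2$. Replacing $H$ by $H\oplus\Z$, with the zero form on $\Z$, we may assume that the isometry has determinant one. Put $\Lambda:=H\oplus H^*\oplus\Z r$ with $\inner{r}{r}=2$. For isotropic $u$ and $v\perp u$, the Eichler transformation
\[
E(u,v)x=x+\inner{u}{x}v-\inner{v}{x}u-\tfrac12\inner{v}{v}\inner{u}{x}u
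\]
is additive in $v$ and equals $T_vT_{v+u}$ when $v$ is a root. So for orthogonal isotropic $u,v\in H\oplus H^*$ the map $E(u,v)=E(u,v+r)E(u,r)^{-1}$ is a product of four reflections in roots.

As $H$ is even, $H^*$ has an isotropic complement in $H\oplus H^*$. Choose a basis $f_i$ of $H^*$ and the dual basis $e_i$ of this complement. The isometries of $H\oplus H^*$ that preserve $H^*$ and have determinant one on it are generated by the $E(e_i,f_j)$ and $E(f_i,f_j)$ with $i\ne j$.
\end{proof}

\begin{proof}[Proof of Theorem~A\,(i)]
Let $\cN$ have finite rank and put $H:=\HH_\cN$. This lattice is generated by roots, so Lemma~\ref{le:roots} applies. The surface $\Sigma$ is a disc containing $c$ with bands attached. Thus $\Gamma$ is free on $g_1,\dots,g_m$ and loops $a_1,\dots,a_s$ through the bands. Extend each $\rho(a_j)$ to a word in the $T_v$. Let $v_1,\dots,v_q$ be a list of roots that begins with $L_1,\dots,L_m$ and contains all roots in these words.

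Plumb disc cotangent bundles of oriented $n$-spheres $S_1,\dots,S_q$, joining $S_i$ to $S_j$ at $|\inner{v_i}{v_j}|$ points with the sign of $\inner{v_i}{v_j}$. Connect the components by $1$-handles. The result is a Weinstein domain $M_0$. It embeds symplectically in a Stein manifold~\cite{CE}. Every regular sublevel set of a Stein manifold embeds as a K\"ahler domain in a smooth projective variety~\cite[Theorem~3.2]{LM}. So $M_0$ lies in a closed connected symplectic manifold $M$ of the same dimension.

There is an exact Lefschetz fibration over the disc with fiber $M_0$ and vanishing cycles $S_1,\dots,S_m$, trivial near $\p M_0$~\cite[Section~16]{Se}. Extend it over the bands so that the monodromy along $a_j$ is the chosen word in the Dehn twists about the $S_i$. Extend it trivially over $M\setminus M_0$, and add a large multiple of an area form of $\Sigma$ to make the total space symplectic.

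Let $\pi:\bigoplus\Q S_i\to\Lambda\otimes\Q$ send $S_i$ to $v_i$. It preserves the forms and intertwines the twist about $S_i$ with $T_{v_i}$. Hence the fibration carries $H$, with $V=\pi^{-1}(H\otimes\Q)$ and $W=\ker\pi$.
\end{proof}

\section{Two relations in mapping class groups}\label{sec:relations}

From now on $n=1$. We write $t_c$ for the right-handed Dehn twist about $c$, and use standard facts from~\cite{FM}. For a lattice $A$ let $S^2A\subset A\otimes A$ be the group of symmetric tensors. Put
\[
a^2:=a\otimes a,\qquad a\cdot b:=a\otimes b+b\otimes a.
\]
If $A$ has a skew form, $S^2A$ acts on $A$ by $a^2(v)=\inner{a}{v}a$. So $T_a=1+a^2$.

Consider a disc with $2k+1\ge3$ holes placed along a circle and numbered cyclically. For a set $I$ of holes let $t_I$ be the twist about the convex curve that encloses $I$. Let $t_\p$ be the twist about the outer boundary. For consecutive intervals $A,B,C$ of holes the lantern relation reads
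\begin{equation}\label{eq:lantern}
t_{ABC}\,t_At_Bt_C=t_{AB}\,t_{BC}\,t_{AC}
\end{equation}
for one of the two directions of numbering. We use this direction. The next lemma is a generalized lantern relation; see~\cite{Hi} for others.

\begin{lemma}\label{le:wheel}
Put $f_i:=t_{[i,i+k]}\,t_{[i+1,i+k]}^{-1}$. Then $f_1f_2\cdots f_{2k+1}=t_\p$.
\end{lemma}

\begin{proof}
Let $r_j$ be the radial arc from the $j$th hole to the outer boundary. It is fixed by $t_I$ when $j\notin I$. So for $j\in B$, equation~\eqref{eq:lantern} gives $t_{ABC}(r_j)=t_{AB}t_B^{-1}t_{BC}(r_j)$. Taking $A=\{i\}$, $B=[i+1,i+k]$ and $C=[i+k+1,j+k]$, we obtain
\[
f_i\,t_{[i+1,j+k]}(r_j)=t_{[i,j+k]}(r_j),\qquad j-k\le i<j.
\]
Also $f_j(r_j)=t_{[j,j+k]}(r_j)$. Hence $f_{j-k}\cdots f_j(r_j)=t_\p(r_j)$. The other $f_i$ fix $r_j$ and $t_\p(r_j)$.

It follows that $\psi_i:=t_\p^{-1}f_if_{i+1}\cdots f_{i+2k}$ fixes $r_j$ for $j\in[i+k,i+2k]$. Therefore $\psi_{i+1}$ is supported inside the curve enclosing $[i+1,i+k]$, and it commutes with $f_i$. So $\psi_i=f_i\psi_{i+1}f_i^{-1}=\psi_{i+1}$ for all $i$. This mapping class fixes every $r_j$ and is trivial.
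\end{proof}

Next let $S$ be a surface of genus $s+5$ with one boundary component. Let $c_1,\dots,c_s$ be disjoint curves whose classes are part of a symplectic basis. Write $H_1(S)=\cL\oplus\cL^*$ as a sum of Lagrangians with
\[
\cL=C\oplus D\oplus D',
\]
where $C$ is spanned by the $c_i$, and $D$ and $D'$ have ranks $3$ and $2$. Given direct summands $C_0\subset C_1$ of $C$, put
\[
\cL_0:=C_0\oplus D,\qquad \cL_1:=C_1\oplus D\oplus D'.
\]
Let $K\subset\Mod(S)$ consist of the classes $\phi$ that preserve $\cL$ and $\cL^*$ and satisfy
\[
(\phi-1)(C\oplus D)\subset\cL_0,\qquad(\phi-1)\cL\subset\cL_1.
\]
Let $K^+$ be generated by $K$ and the twists about nonseparating curves whose classes lie in $C\oplus D$ or in $\cL_1$.

\begin{lemma}\label{le:absorb}
If the image of $\sum k_ic_i^2$ in $S^2(C/C_0)$ lies in $S^2(C_1/C_0)$, then $\prod t_{c_i}^{k_i}$ is a product of commutators in $K^+$.
\end{lemma}

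\begin{proof}
The Torelli group of $S$ lies in $K$ and acts transitively on the nonseparating curves in each primitive homology class~\cite{Pu}. So for primitive $a$ in $C\oplus D$ or $\cL_1$, the twists about curves in the class $\pm a$ define a single element $\tau(a)$ of the abelianization of $K^+$. Every automorphism of $\cL$ with the two properties above is induced by an element of $K$, and so preserves $\tau$. If $a,b,c$ are part of a basis of $\cL$ and all lie in $C\oplus D$ or all in $\cL_1$, a lantern relation gives
\begin{equation}\label{eq:cube}
\tau(a+b+c)+\tau(a)+\tau(b)+\tau(c)=\tau(a+b)+\tau(b+c)+\tau(a+c).
\end{equation}

For $c\in C$ put $q(c):=\tau(c+d)$ with $d\in D$ primitive. The automorphisms of $D$ show that $q(c)$ is independent of $d$, and hence that $q(-c)=q(c)$. The automorphisms $d\mapsto d+c_0$ with $c_0\in C_0$ show that $q$ descends to $C/C_0$. The automorphism $c_i\mapsto c_i+d$ gives $q(c_i)=\tau(c_i)$. Adding the three basis vectors of $D$ to three arbitrary elements of $C$, we see that $q$ satisfies~\eqref{eq:cube} without restriction. So $q$ is a quadratic map, and $c^2\mapsto q(c)$ defines a homomorphism on $S^2(C/C_0)$~\cite{Wh}.

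It remains to show that $q(c)=0$ for $c\in C_1$. Apply~\eqref{eq:cube} to $c+d$ and a basis of $D'$. All vectors in $\cL_1$ with primitive $D'$-component are equivalent under $K$. So the six terms other than $\tau(c+d)$ cancel.
\end{proof}

\section{Commuting walls}\label{sec:walls}

Let $\Sigma$ and $H$ be as in Theorem~C. Fix a hyperbolic metric on $\Sigma$, with universal cover $\tS$. View $H$ as a local system on $\Sigma\setminus Z$ and let $E$ be its dual. Near $z\in Z$ the vanishing cycle is a flat section $L_z$. Put $\ell_z:=\inner{L_z}{\cdot}$ and let $E^z\subset E$ be the annihilator of $L_z$. The elements of $E^z$, which include $\ell_z$, are single valued near $z$. Going around $z$ changes any section of $E$ by a multiple of $\ell_z$.

\medskip\noindent{\bf The triangulation.}
Choose $r>0$ so that $100r$ is less than the injectivity radius and the distances between the points of $Z$. For $p\ne q$ in $\tS$ let $U(p,q)$ be the open half-plane of points closer to $p$ than to $q$. Let $U_0(p,q)\ni p$ be the open half-plane bounded by the perpendicular to $[p,q]$ at a quarter of the way from $p$. The two boundary lines are ultraparallel. By compactness we can therefore choose $0<\delta<r/100$, and then $0<\eta<\delta/100$, such that
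\begin{equation}\label{eq:narrow}
U_0(p,q)\subset U(p',q')
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $r/2\le d(p,q)\le3r$ and $d(p,p'),d(q,q')\le10\delta$;
\item[(b)] $\delta/3\le d(p,q)\le3r$ and $d(p,p'),d(q,q')\le10\eta$.
\end{itemize}

Let $Q_z$ be a geodesic square with center $z$ and inradius $\delta$. Triangulate $\Sigma$ with geodesic edges of length at most $\eta$, so that each $z$ is a vertex and each $Q_z$ is a subcomplex. Orient the edges. Call a simplex {\bf inner} if it meets the interior of some $Q_z$. To a simplex $\tau$ we attach two groups of flat sections near $\tau$:
\[
E_\tau:=\Z\ell_z,\quad F_\tau:=E^z\quad\text{if $\tau$ is inner},\qquad
E_\tau:=F_\tau:=E\quad\text{otherwise}.
\]
There is one exception: $E_\tau:=0$ for the vertex $\tau=z$.

\medskip\noindent{\bf The lattice.}
Let $\Sigma'\to\Sigma$ be any finite regular cover, with deck group $G$. We work on $\Sigma'$ and write $Z$ also for its preimage. All choices are made on $\Sigma$ and lifted, so all constructions are $G$-equivariant.

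Let $\cG$ be the part of the $1$-skeleton of $\Sigma'\times\Sigma'$ spanned by the vertices $(u,v)$ with $\delta/2\le d(u,v)\le2r$. Its edges have the form $u\times e$ or $e\times v$. Give a cell of $\cG$ the coefficient group $E_\tau$ of its second factor $\tau$. Let $P$ be the group of $1$-chains. In the boundary of a chain, coefficients at the vertices $(u,z)$ are discarded.

Choosing bases of the coefficient groups gives a basis $x_\alpha$ of $P$. On inner simplices we take the basis $\ell_z$, or the empty basis if the group is zero. Let $y_\alpha$ be the dual basis of $P^*$. We call the $x_\alpha$ and $y_\alpha$ {\bf generators}. Put
\[
\Lambda:=P\oplus P^*,\qquad \inner{y}{x}=y(x)=-\inner{x}{y},
\]
with $P$ and $P^*$ isotropic.

Let $(u,v)$ be the initial vertex of the edge of $x_\alpha$. After lifting to $\tS$, the {\bf territory} of $x_\alpha$ is $U(u,v)$ and that of $y_\alpha$ is $U(v,u)$. A generator is {\bf available} at a point $p$ if $u$ and $v$ lie within $3r$ of $p$ and its territory contains $p$. Dual generators have disjoint territories, so generators available at the same point are orthogonal. A vector is {\bf narrow} at $p$ if its generators are available at $p$ and their territories contain a common open half-plane containing $p$.

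A {\bf patch} $\xi$ assigns a flat section $\xi_\Delta$ of $E$ to each triangle $\Delta$. Its boundary $\p\xi$ assigns to an edge the section on its left minus the section on its right. Let $P_1\subset P$ be the group of cycles $x$ whose projection to the second factor is the boundary of a patch $\xi$. The patch is unique: by the hypothesis on finite orbits, $E$ has no nonzero flat section over $\Sigma'\setminus Z$. Put $\lambda_\Delta(x):=\xi_\Delta$.

\begin{lemma}\label{le:circles}
There are homomorphisms $\gamma_\tau:F_\tau\to P_1$, one for each simplex, with the following properties for every vertex $v$ of $\tau$ and every triangle $\Delta\ni v$.

\smallskip\noindent{\bf (i)} $\lambda_\Delta\circ\gamma_\tau=\mathrm{id}$, and the generators in $\gamma_\tau(a)$ are available along $\tau$.

\smallskip\noindent{\bf (ii)} $\gamma_\tau(a)-\gamma_v(a)$ is a sum of elements of $\ker\lambda_\Delta$ that are narrow at $v$.

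\smallskip\noindent{\bf (iii)} $\gamma_\tau=\gamma_z$ for the inner simplices of $Q_z$.
\end{lemma}

\begin{proof}
Choose a generic point $p_\Delta$ in each triangle. For a vertex $u$ let $\mathcal D_u$ consist of the triangles outside the squares with $d(u,p_\Delta)\le r$, together with all triangles of $Q_z$ if $d(u,z)\le r$. For $a\in F_u$ define a patch $\xi^u(a)$. On $\Delta\in\mathcal D_u$ it is the parallel transport of $a$ along the geodesic from $u$ to $p_\Delta$, and elsewhere it is zero.

This patch has two kinds of jumps. The first occur on the boundary of $\mathcal D_u$, on edges that are not inner and whose distance from $u$ is within $3\delta$ of $r$. The second occur where the two geodesics pass on different sides of a point $z$. These jumps are multiples of $\ell_z$ and vanish for $a\in E^z$. Otherwise $u$ is not inner, and they lie at distance at least $\delta-3\eta$ from $u$. Hence
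\[
\gamma^u(a):=u\times\p\xi^u(a)
\]
belongs to $P_1$. Put $\gamma_\tau:=\gamma^z$ if $\tau$ is inner. Otherwise put $\gamma_\tau:=\gamma^u$ for a vertex $u$ of $\tau$. This gives~(i) and~(iii).

For~(ii) it suffices to decompose $\gamma^u(a)-\gamma^{u'}(a)$ for an edge $uu'$ in two cases. In the first the edge is not inner and contains $v$. In the second the edge and $v$ lie in $Q_z$ and $a\in E^z$. Let $j_e$ be the jump of $\xi^u(a)$ across $e$. With suitable orientations,
\[
\gamma^u(a)-\gamma^{u'}(a)=\sum_e j_e\,\p(uu'\times e)+u'\times\p\bigl(\xi^u(a)-\xi^{u'}(a)\bigr).
\]
Each term of the sum lies in $P_1$ and has zero patch.

The patch $\xi^u(a)-\xi^{u'}(a)$ is supported on triangles that lie in just one of $\mathcal D_u$ and $\mathcal D_{u'}$, and on triangles at distance at least $\delta-3\eta$ from $u$ where it is a multiple of $\ell_z$. Split it into its restrictions to single triangles, except that a square lying in just one of $\mathcal D_u$ and $\mathcal D_{u'}$ is kept whole. Each piece $\xi$ has jumps in the groups $E_e$ and vanishes near $v$. So $u'\times\p\xi\in\ker\lambda_\Delta$.

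All these cycles are narrow at $v$ by~\eqref{eq:narrow} with $p=v$. We use~(a) for a whole square and in the second case, and~(b) otherwise.
\end{proof}

Let $W\subset P^*\otimes\Q$ be the annihilator of $P_1$. Then $W^\perp/W=(P_1\oplus P_1^*)\otimes\Q$. Given tensors $B_e$ on the edges, let $R_v$ be the sum of the $B_e$ over the edges leaving $v$, minus the sum over the edges entering $v$.

\begin{proposition}\label{prop:walls}
There are isometric embeddings $\iota_\Delta:H|_\Delta\to W^\perp/W$, tensors $B_e\in S^2(P_1\oplus P^*)$ and vectors $\tL_z\in P_1\oplus P^*$ with the following properties. Let $V_\Delta\subset W^\perp$ be the preimage of $\iota_\Delta(H\otimes\Q)$.

\smallskip\noindent{\bf (i)} The generators in $B_e$ are available along $e$. If $\Delta$ lies to the right of $e$ and $\Delta'$ to the left, then $\iota_{\Delta'}=(1+B_e)\iota_\Delta$.

\smallskip\noindent{\bf (ii)} The generators in $\tL_z$ are available at $z$, and $\tL_z$ represents $\iota_\Delta(L_z)$ for $\Delta\ni z$.

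\smallskip\noindent{\bf (iii)} For $v\notin Z$ the tensor $R_v$, and for $v=z\in Z$ the tensor $R_z-\tL_z^2$, is a sum of terms of the following two types, in which $a$ and $b$ are narrow at $v$:
\begin{itemize}
\item[{\rm(N)}] $\pm a^2$ or $\pm a\cdot b$, with $a,b\perp V_\Delta$ for $\Delta\ni v$;
\item[{\rm(W)}] $\pm a\cdot b$, with $a\in W$.
\end{itemize}
The $B_e$, the $\tL_z$ and these terms are given by local formulas that do not depend on the cover $\Sigma'$.
\end{proposition}

\begin{proof}
For each triangle choose $\beta_\Delta\in F_\Delta\otimes E$ with
\[
\beta_\Delta(h,h')-\beta_\Delta(h',h)=\inner{h}{h'}.
\]
To do so, take a basis $h_i$ of $H$, with $L_z\in\Z h_1$ if $\Delta$ is inner. Let $\beta_\Delta(h_i,h_j)$ be $\inner{h_i}{h_j}$ for $i>j$ and zero otherwise. For inner $\Delta$ we then have $\beta_\Delta(\cdot,L_z)=-\ell_z$. Define $\iota_\Delta:=\kappa_\Delta+\sigma_\Delta$ by
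\[
\kappa_\Delta(h):=\gamma_\Delta\bigl(\beta_\Delta(\cdot,h)\bigr)\in P_1,\qquad
\sigma_\Delta(h)(x):=\lambda_\Delta(x)(h)\quad\text{for }x\in P_1.
\]
This is an isometry by Lemma~\ref{le:circles}\,(i). For $x\in P_1$ and for every $y_\alpha$ that is available at a point of $\Delta$,
\begin{equation}\label{eq:pair}
\inner{x}{\iota_\Delta h}=-\lambda_\Delta(x)(h),\qquad \inner{y_\alpha}{\iota_\Delta h}=0.
\end{equation}

We prove~(i), with $B_e=B'_e+B''_e$. Put
\[
B'_e:=-\sum_\alpha y_\alpha\cdot\gamma_e(a_\alpha),
\]
summed over the generators $x_\alpha=a_\alpha\,(u\times e)$. The jump of the patch of $x\in P_1$ across $e$ is $\sum y_\alpha(x)a_\alpha$. So~\eqref{eq:pair} gives $B'_e\iota_\Delta=\sigma_{\Delta'}-\sigma_\Delta$.

Next, $s:=\beta_{\Delta'}-\beta_\Delta$ is symmetric and lies in $S^2F_e$. Moreover $\kappa_{\Delta'}-\kappa_\Delta$ lies in $P_1\otimes F_e$; for inner $e$ this uses Lemma~\ref{le:circles}\,(iii). Put
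\[
b:=(1\otimes\gamma_e)(\kappa_{\Delta'}-\kappa_\Delta),\qquad
B''_e:=(\gamma_e\otimes\gamma_e)s-b-b^T.
\]
Then $(1\otimes\lambda_\Delta)B''_e=\kappa_\Delta-\kappa_{\Delta'}$. By~\eqref{eq:pair}, $B''_e\iota_\Delta=\kappa_{\Delta'}-\kappa_\Delta$. This proves~(i). Write $R_v=R_v'+R_v''$ accordingly.

We prove~(iii) for $v\notin Z$. Replace each $\gamma_e$ in $R'_v$ by $\gamma_v$. By Lemma~\ref{le:circles}\,(ii) and~\eqref{eq:pair}, the difference is a sum of terms of type~(N). The result of the replacement is
\begin{equation}\label{eq:W}
\sum_u\sum_b w_{u,b}\cdot\gamma_v(b).
\end{equation}
Here $b$ runs over a basis of $E_v$, and $w_{u,b}\in P^*$ assigns to a chain the coefficient of $b$ in its boundary at $(u,v)$. The edges $e\times v$ cancel in the sum over $u$. The functional $w_{u,b}$ vanishes on cycles, so it lies in $W$. It is narrow at $v$ by~\eqref{eq:narrow} with $(p,q)=(v,u)$. Expanding $\gamma_v(b)$ in generators writes~\eqref{eq:W} as a sum of terms of type~(W).

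The tensor $R''_v$ lies in $S^2P'$, where $P'$ is the sum of the images of the $\gamma_\tau$ with $\tau\ni v$. The differences $\kappa_{\Delta'}-\kappa_\Delta$ add up to zero around $v$, so $(1\otimes\lambda_\Delta)R''_v=0$. Hence $R''_v\in S^2(P'\cap\ker\lambda_\Delta)$. The group $P'\cap\ker\lambda_\Delta$ is generated by the elements $\gamma_\tau(a)-\gamma_v(a)$. By Lemma~\ref{le:circles}\,(ii), $R''_v$ is a sum of terms of type~(N).

Finally let $v=z$ and put $x_0:=\gamma_z(\ell_z)$. All simplices at $z$ are inner. So
\[
R'_z=-y_0\cdot x_0,\qquad R''_z=(\gamma_z\otimes\gamma_z)s_0,
\]
where $y_0$ is a signed sum of generators $y_\alpha$ available at $z$ and $s_0\in S^2E^z$. The generators in $R_z$ are mutually orthogonal. So following~(i) counterclockwise around $z$ gives
\[
R_z\iota_\Delta(h)=\ell_z(h)\,\iota_\Delta(L_z)=\ell_z(h)\bigl(\sigma_\Delta(L_z)-x_0\bigr).
\]
Comparing components, we find that $s_0=\ell_z^2$ and that $y_0$ represents $\sigma_\Delta(L_z)$. (If $\ell_z=0$, then $L_z$, $x_0$ and $y_0$ all vanish.) Put $\tL_z:=y_0-x_0$. Then~(ii) holds and $R_z-\tL_z^2=-y_0^2$. By~\eqref{eq:pair}, expanding $y_0^2$ gives terms of type~(N).
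\end{proof}

\section{Proof of Theorem~C}\label{sec:proofC}

Let $F$ be a set of generators that are available at one point. The group $S^2(\Z F)$ has the basis $u^2$, $(u+u')^2$, where $u,u'\in F$ are distinct. We will represent each vector $u$ and $u+u'$ by a curve, so that each tensor in $S^2(\Z F)$ becomes a multitwist. The proof has five steps.

\step{1}{We choose rays along which the tensors $R_v$ are carried away.}
We work in $\tS$ and make all choices equivariantly. If an open half-plane contains $v$, then it contains the geodesic rays from $v$ in an arc of directions of length greater than $\pi$. Any two such arcs overlap. So for each term $A$ in Proposition~\ref{prop:walls}\,(iii) we can choose a ray from $v$ that lies in the territories of all generators in $a$ and $b$. We call it the {\bf tail} of $A$, and we call these the generators of the tail.

For $z\in Z$ consider the arcs of directions given by the generators in $\tL_z$. Choose $k\ge1$ so that all of them are longer than $\pi+\pi/(2k+1)$. Divide the circle of directions into equal arcs $J_1,\dots,J_{2k+1}$, numbered clockwise. Write $\tL_z=\sum u_i$, where $u_i$ collects the generators whose arcs have their midpoint in $J_i$. Put $u_I:=\sum_{i\in I}u_i$.

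The arc $J_i\cup\dots\cup J_{i+k}$ has length $\pi+\pi/(2k+1)$. So the rays near its midpoint lie in the territories of all generators in $u_i,\dots,u_{i+k}$. Choose two such rays as further tails, indexed by
\[
(I,\pm)=([i,i+k],+)\quad\text{and}\quad([i+1,i+k],-).
\]
Their generators are those in the $u_j$ with $j\in I$. Counting coefficients shows that
\begin{equation}\label{eq:count}
\sum_{(I,\pm)}\pm u_I^2=\tL_z^2.
\end{equation}
We choose all directions generically. Then the tails have distinct endpoints at infinity and meet no further vertices.

Each tail comes with a formal sum of squares $\sum k_ic_i^2$, where the $c_i$ are symbols with values $\pi(c_i)\in\Lambda$. For the tail of $A$ it is the expansion of $-A$ in the above basis. For the tail $(I,\pm)$ it is $\pm c_I^2$ plus the expansion of $\mp u_I^2$, where $c_I$ is a new symbol with value $u_I$. Let $C$ be the free abelian group on the symbols. Define subspaces $A_0\subset A_1$ of $\Lambda\otimes\Q$ by
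\[
(A_0,A_1):=\begin{cases}
(0,\ \Q a+\Q b)&\text{for type (N), with $b=a$ for a square},\\
(\Q a,\ \Q a)&\text{for type (W)},\\
(0,\ 0)&\text{for the tails }(I,\pm).
\end{cases}
\]
Put $C_j:=C\cap\pi^{-1}(A_j)$. Then the hypothesis of Lemma~\ref{le:absorb} holds. There are finitely many orbits of tails, so there is an $h\ge1$ such that $h$ commutators suffice for every tail. These data do not depend on $\Sigma'$.

\step{2}{We can choose $\Sigma'$, truncate the tails, and attach equivariantly to the end of each tail a subsurface of $\Sigma'$ of genus at least $h$, called its {\bf handle}, so that the following holds. For every ball of radius $20r$ in $\tS$, the union of the ball with the tails that start in it embeds in $\Sigma'$. The handles of these tails are disjoint, and each meets this union only at the end of its own tail.}
Let $\mathbb B\subset\tS$ be a closed disc that contains a translate of every such ball. Finitely many tails start in $\mathbb B$. Truncate all tails at the same large length. Then the half-planes cut off perpendicularly beyond these finitely many tails are disjoint from each other, from $\mathbb B$, and from the other tails that start in $\mathbb B$.

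The axes of the elements of $\pi_1(\Sigma)$ are dense in the space of geodesics. So inside the half-plane beyond each tail we can choose, equivariantly, $4h$ half-planes with disjoint closures that are paired by $2h$ elements of $\pi_1(\Sigma)$ in the pattern of a polygon of genus $h$. The pairings for the tails that start in $\mathbb B$ generate a Schottky group $\Pi$. The union of $\mathbb B$ with these tails embeds in $\tS/\Pi$. Beyond each of them lies a compact subsurface of genus $h$ with the end of the tail on its boundary. We choose these subsurfaces compatibly with the action of $\pi_1(\Sigma)$. They are disjoint.

By Scott's theorem~\cite{Sc}, for a finitely generated subgroup $\Pi\subset\pi_1(\Sigma)$, every compact subset of $\tS/\Pi$ embeds in an intermediate finite cover of $\Sigma$. Apply this to the union of $\mathbb B$, the tails and the subsurfaces. Let $\Sigma'$ be the regular closure of the resulting cover. The handle of a tail is the component of the preimage of its subsurface that contains the end of the tail. It is a finite cover of that subsurface, so its genus is at least $h$.

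\step{3}{We construct the fiber, with an action of $G$.}
Take the following oriented annuli, each with a value in $\Lambda$.
\begin{itemize}
\item For each generator $u$, and each sum $u+u'$ of distinct generators within distance $10r$ of each other, take a {\bf main} and a {\bf spare} annulus with this value.
\item For each $z\in Z\subset\Sigma'$ take annuli with the values $u_1,\dots,u_{2k+1}$.
\end{itemize}
Plumb any two annuli with values $a,b$ exactly $|\inner{a}{b}|$ times, with the sign of $\inner{a}{b}$. In particular, annuli with orthogonal values are disjoint.

For each $z$ attach a disc along one arc on the left side of each of its $2k+1$ annuli, in the cyclic order required by Lemma~\ref{le:wheel}. This gives a disc with $2k+1$ holes. Let $c_z$ be the curve parallel to its outer boundary. The convex curve $c_I$ runs in the central disc and in the annuli with index in $I$.

The symbols $c_1,\dots,c_s$ of a tail are now disjoint curves. They are cores of main annuli and possibly one curve $c_I$. For each of them plumb a new annulus that crosses it once. Join these new annuli by bands to a new surface of genus five. A neighborhood of the curves and the new pieces is a surface $S$ as in Lemma~\ref{le:absorb}, with $D$ and $D'$ in the genus five part. Do this separately for every tail.

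The group $G$ acts freely on the annuli and on the tails. It also acts freely on the plumbed pairs, because two annuli that are exchanged by an element of $G$ have orthogonal values. So the construction can be made equivariantly. Add $G$-orbits of bands to obtain a connected surface $M_0$ of genus at least two, and cap its boundary with discs to obtain $M$. The action of $G$ extends to $M$.

For a tensor $B$ in generators that are available at one point, let $\mu(B)$ be the corresponding multitwist in the main annuli, and $\mu'(B)$ the one in the spare annuli. Both maps are additive in $B$.

\step{4}{We construct the monodromy.}
In each handle choose a standard system of $2h$ loops based at the end of the tail. The {\bf walls} are these loops, the edges of the triangulation, and the tails, oriented away from their vertices. We label them equivariantly by mapping classes supported in $M_0$:
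\[
\text{edge $e$: }\ \mu(B_e),\qquad
\text{tail of $A$: }\ \mu(-A),\qquad
\text{tail $(I,\pm)$: }\ \bigl(t_{c_I}\,\mu(-u_I^2)\bigr)^{\pm1}.
\]
By Step~1, the label of a tail is a product of $h$ commutators in the group $K^+$ of its surface $S$. Write their entries as words in the generators of $K^+$. In these words replace each twist $t_a$ with $a=c+d\in C\oplus D$ by
\begin{equation}\label{eq:spare}
t_a\,\mu'\bigl(-\pi(c)^2\bigr).
\end{equation}
The inserted factors commute with each other and with $\Mod(S)$, so the commutators do not change. Use the new entries as labels of the loops, in such a way that the product of the labels around the end of the tail is trivial.

We claim that walls which meet have commuting labels, with two exceptions. These are the tails $(I,\pm)$ at their common initial point, and a tail together with its own loops at its endpoint.

Consider first two walls that are edges or tails. Their curves can intersect only if the walls involve a pair of dual generators, or if both are tails $(I,\pm)$ of the same $z$. In the first case the walls have lifts that start within $10r$ of each other and lie in disjoint territories. By Step~2 they are disjoint in $\Sigma'$. In the second case they meet only at $z$, again by Step~2.

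Next consider a loop, and a second wall that is neither its tail nor another loop of that tail. The supports of their labels can meet only if the two walls involve equal or dual generators, or belong to tails of the same $z$. In either case the walls are disjoint, by Step~2. This proves the claim.

Assign to a path in $\Sigma'\setminus Z$ the product of the labels of the walls it crosses. The exponent is $+1$ for a crossing from right to left, and later crossings are written on the left. By the claim, a wall that passes through a point contributes nothing to a small loop around that point. The product around the end of a tail is trivial by construction. Around a vertex $v\notin Z$ the product is $\mu(R_v-\sum A)=1$. By~\eqref{eq:count} and Lemma~\ref{le:wheel}, the counterclockwise product around $z$ is
\[
\mu\Bigl(R_z-\sum A-\tL_z^2\Bigr)\,f_1\cdots f_{2k+1}=t_{c_z}.
\]
So the product $\Phi$ along a path depends only on its homotopy class in $\Sigma'\setminus Z$.

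Lift $g\in\Gamma$ to a path from a fixed base point $z_0'$ to $\bar gz_0'$, where $\bar g\in G$. By equivariance,
\[
g\longmapsto\bar g^{-1}\,\Phi(g)
\]
is a homomorphism $\Gamma\to\Mod(M)$. It sends each $g_i$ to the right-handed twist about a transport of $c_z$. This curve is nonseparating, since one of the new annuli of Step~3 crosses $c_z$ once. Such a homomorphism is the monodromy of a Lefschetz fibration over $\Sigma$ with critical values $Z$~\cite{Ma}. The fibration is symplectic by the construction of Thurston and Gompf~\cite[Section~10.2]{GS}.

\step{5}{The fibration carries $H$.}
Let $\widehat\Lambda\subset H_1(M_0;\Q)$ be spanned by the cores of the annuli that have values. These cores are independent. So their values define a surjection $\pi:\widehat\Lambda\to\Lambda\otimes\Q$, which preserves the forms. Let $\widehat D$ be the rational span of the groups $D$ of all tails. Put
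\[
\widehat V_\Delta:=\pi^{-1}(V_\Delta)\oplus\widehat D,\qquad
\widehat W:=\pi^{-1}(W)\oplus\widehat D.
\]
Then $\widehat W\perp\widehat V_\Delta$, and $\iota_\Delta$ identifies $\widehat V_\Delta/\widehat W$ with $H|_\Delta\otimes\Q$. This identification is $G$-equivariant.

The label of an edge fixes $\widehat D$ and covers $1+B_e$. By Proposition~\ref{prop:walls}\,(i) it preserves $\widehat W$, maps $\widehat V_\Delta$ to $\widehat V_{\Delta'}$, and induces the parallel transport of $H$. By Proposition~\ref{prop:walls}\,(ii) the class of $c_z$ lies in $\widehat V_\Delta$ and maps to $L_z$. It remains to show that the label $\phi$ of a tail or a loop satisfies
\begin{equation}\label{eq:trivial}
(\phi-1)\widehat V_\Delta\subset\widehat W
\end{equation}
for every triangle $\Delta$ that meets the tail or its handle.

We have $A_0\subset W$. We also have $A_1\perp V_\Delta$ at the start of the tail. By Step~4, an edge $e$ that meets the tail or its handle involves no generator dual to one of the tail. So $1+B_e$ fixes $A_1$, and $A_1\perp V_\Delta$ holds for all the triangles in question. The label of the tail of $A$ covers $1-A$, and $A$ maps $V_\Delta$ into $A_0$. The label of a tail $(I,\pm)$ covers the identity. This proves~\eqref{eq:trivial} for tails.

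For loops we check the three kinds of letters. A vector $v\in\widehat V_\Delta$ is orthogonal to $\cL_1$, because $\pi(C_1)\subset A_1$. So twists about curves with class in $\cL_1$ fix $v$. The element~\eqref{eq:spare} changes $v$ by an element of $\ker\pi+\widehat D$. Finally, $v$ is also orthogonal to the part of $\cL^*$ dual to $D'$. So its orthogonal projection to $H_1(S;\Q)$ is the sum of a vector in $(C\oplus D)\otimes\Q$ and a vector in $\cL^*\otimes\Q$ that annihilates $\cL_1$. An element of $K$ fixes the second summand and changes the first by an element of $\cL_0\otimes\Q\subset\widehat W$. This proves~\eqref{eq:trivial} and Theorem~C. \qed

\section{An example}\label{sec:ex}

We prove Theorem~B\,(ii). Catanese, Corvaja and Zannier~\cite{CCZ} showed that a product of two commuting transvections can be a commutator in $\Sp(4,\Z)$. We need such a relation in which the vanishing cycles generate a nondegenerate lattice. One could then appeal to the lower bound of Stipsicz and Yun~\cite{SY} for the number of singular fibers over the torus. We give a direct argument instead, close to that of Baykur and Hirose~\cite{BH} for handlebody monodromy.

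Let $\Gamma=\langle a,b,g_1,g_2\mid[a,b]=g_1g_2\rangle$. Take a symplectic basis $e_1,e_2,f_1,f_2$ of $\Z^4$ and put
\[
A_0=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
S=\begin{pmatrix}1&0\\0&-2\end{pmatrix},\qquad
S'=\begin{pmatrix}2&-1\\-1&-2\end{pmatrix}.
\]
Then $A_0SA_0-S=I$ and $A_0S'A_0=S'$. Hence the symplectic matrices
\[
A=\begin{pmatrix}A_0&0\\0&A_0^{-1}\end{pmatrix},\qquad
B_s=\begin{pmatrix}I&s^2S\\0&I\end{pmatrix}\begin{pmatrix}I&0\\sS'&I\end{pmatrix}
\]
satisfy
\begin{equation}\label{eq:torus}
[A,B_s]=T_{se_1}T_{se_2},\qquad s\in\R.
\end{equation}
For $s=1$ this defines an integral representation of $\Gamma$ with $L_i=e_i$. The vectors $e_i$ and $B_1e_i$ span $\Q^4$, so its character $\cN$ has rank four.

Suppose that $X\to T^2$ realizes $\cN$. Its vanishing cycles are nonzero in homology and its fiber has genus $g\ge2$. Lift each transvection $T_L$ to the universal cover of $\Sp(2g,\R)$ along the path $T_{sL}$. The relation in $\Gamma$ then lifts to an element of $\pi_1\Sp(2g,\R)=\Z$. Up to sign this is the degree $\lambda$ of the Hodge bundle. Smith's formula~\cite{Sm} states that the signature of $X$ is $4\lambda-m$. It evaluates Mumford's relation on the moduli space of stable curves, and so holds over any closed base.

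The integer $\lambda$ is unchanged when the vanishing cycles and the images of $a,b$ vary continuously, subject to the relation. Let $V\subset H_1(M;\R)$ be spanned by the orbits of the vanishing cycles and put $W:=V\cap V^\perp$. Split $H_1(M;\R)$ as $W\oplus(W^\perp/W)\oplus W^*$. Conjugate by $\mathrm{diag}(s,1,s^{-1})$ and let $s\to0$. In the limit the representation is the orthogonal sum of $V/W\cong\HH_\cN\otimes\R$ and a summand on which $g_1,g_2$ act trivially. Now deform the first summand to $s=0$ in~\eqref{eq:torus}. We arrive at a flat symplectic bundle over the closed torus. Its degree is zero by the Milnor--Wood inequality, so $\lambda=0$.

Thus $X$ has signature $-2$, Euler characteristic $2$, and $c_1^2=-2$. But $X$ is relatively minimal over a base of positive genus, and is therefore minimal~\cite{St,Li}. By theorems of Taubes and Liu~\cite{Liu}, a minimal symplectic four-manifold with $c_1^2<0$ is a sphere bundle over a surface. Such a bundle has signature zero. This contradiction proves Theorem~B\,(ii). \qed

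\end{document}
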